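# Admissible Skein Modules and Ansular Functors: A Direct Comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Woike proved that the admissible skein modules of handlebodies for a finite ribbon category agree, as handlebody group representations, with the ansular functor whose dualizing object is the inverse of the distinguished invertible object. We give a more elementary proof of this theorem in full generality. The isomorphism joins skeins in balls to a skein in the handlebody, and its inverse cuts a skein at any regular level of each handle. The proof needs no triangulations, no modified traces, no classification of dualities and no uniqueness theorem for ansular functors.

## 1. Introduction and summary

Skein modules and spaces of conformal blocks are two standard ways of attaching vector spaces to manifolds by means of a ribbon category. Let $\mathcal A$ be a finite ribbon category over an algebraically closed field $k$ [EGNO15], with unit $I$, duality $-^\vee$, braiding $c$ and balancing $\theta$. We do not assume that it is semisimple, unimodular or modular.

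Let $H$ be a compact, connected, oriented three-dimensional handlebody with $n\ge0$ parametrized *marked disks* in its boundary. Write $\mathsf{Map}(H)$ for the group of its mapping classes fixing these disks. There are two right exact functors $\mathcal A^{\boxtimes n}\to\mathsf{vect}$ on which this group acts:

- The *admissible skein module* $\mathsf{sk}(H;-)$ of Costantino, Geer and Patureau-Mirand [CGP23] is spanned by non-empty ribbon graphs with projective labels. Its right exact extension from projective to arbitrary boundary labels is denoted by $\mathsf{Sk}(H;-)$.
- The *ansular functor* [MW23, MW24a] is built from the modular envelope of the framed $E_2$-operad [Cos04, Gia11]. It depends on a dualizing object $K$ in the sense of [BD13], and we denote it by $\widehat{\mathcal A}_K(H;-)$.

Let $\alpha$ be the distinguished invertible object of [ENO04]. The following is the main theorem of Müller and Woike [MW24c, Theorems 3.5 and 3.6].

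**Theorem 3.3 (Comparison result).** *For every finite ribbon category $\mathcal A$ and every handlebody $H$ with $n\ge0$ marked disks, there is a canonical $\mathsf{Map}(H)$-equivariant natural isomorphism*
$$\widehat{\mathcal A}_{\alpha^{-1}}(H;-)\xrightarrow{\ \cong\ }\mathsf{Sk}(H;-)\ .$$
*For $n=0$, its target is the uncompleted module $\mathsf{sk}(H)$. These isomorphisms form an equivalence of ansular functors.*

The proof in [MW24c] begins with excision along arbitrary surfaces, which is reduced to the gluing of two balls by triangulating the support of a skein relation. The ball without labels is a separate case, settled using modified traces [CGP23] and their relation to Nakayama functors [SS21]. Twisted traces enter again in the calculation of the genus zero part, whose duality is then identified through the classification in [MW24b]. Finally, the uniqueness of an ansular functor with given genus zero part yields the isomorphism.

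Our proof replaces these steps with three observations.

1. The result of cutting a graph across a handle does not depend on the level of the cut. It is therefore locally constant along isotopies, and so it inverts the gluing map (Proposition 2.3). A graph that avoids the handle is first given a retractable edge that enters it. The unlabeled ball is then no longer a special case.
2. The dualizing object is determined by the ball with one marked disk. One application of the Yoneda lemma identifies it as $\alpha^{-1}$ (Proposition 3.2).
3. The ansular functor is constructed from decompositions into balls. Taking the union of graphs in these balls is a map to the skein module, and it commutes with each move between decompositions.

The plan of matching the two sides in genus zero, and the role of $\alpha^{-1}$, are due to [MW24c]. Inverting the gluing map by cutting, and shifting the cut inside a collar, go back to Walker [Wal]. The statement of Proposition 2.3 is a special case of the excision theorems of Brown–Haïoun [BH24] and Runkel–Schweigert–Tham [RST24], see also [Haï25]. We prove it from the definitions, without factoring isotopies into local ones. Our retractable edge is a variant of the move, used in [BH24], that pulls a strand along a path. The Yoneda argument is the basic property of the Nakayama functor [FSS20], evaluated at the unit.

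Besides standard facts on finite tensor categories, we cite the Reshetikhin–Turaev calculus, a coend formula for $\alpha^{-1}$, and statements (A) and (B) of Section 3. The last two are substantial theorems, but they are what defines $\widehat{\mathcal A}_{\alpha^{-1}}$ and its $\mathsf{Map}(H)$-action, and neither involves skeins. We use no result of [MW24c].

## 2. Skein modules and how to cut them along a disk

We take $\mathcal A$ to be strict and write $\mathcal P$ for its full subcategory of projective objects. It is closed under duals and under tensoring with arbitrary objects [EGNO15, Propositions 4.2.12 and 6.1.3]. Two standard facts will be used freely:

- Multilinear functors from $\mathcal P^{\times n}$ to a finite category, and natural transformations between them, have unique right exact extensions to $\mathcal A^{\boxtimes n}$.
- A coend over $\mathcal P$ can be computed on one projective generator. It is therefore a finite colimit, and right exact functors preserve it.

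Let $\mathbb D$ be the unit disk and $Z=\mathbb D\times[0,1]$. Marked disks are glued by the reflection of $\mathbb D$ that reverses a fixed diameter. Endpoints that we place on this diameter are framed along it.

Let $M$ be a compact oriented three-manifold with marked disks. A *graph* in $M$ is a ribbon graph whose coupons have been shrunk to vertices, as in [BH24, RST24]. Its edges are framed, oriented and labeled in $\mathcal P$. Its inner vertices are labeled by morphisms and have at least one edge. It meets every component of $M$, and it meets $\partial M$ only in transversal endpoints inside the marked disks.

On each marked disk, a graph leaves a *configuration*: a finite set of framed points, each with a label and a direction. Cutting a graph along a disk leaves mirror image configurations $S$ and $\bar S$ on the two sides. For $P\in\mathcal P$, we also write $P$ for a single outgoing point with label $P$ at the center.

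By the theorem of Reshetikhin and Turaev [RT90], [Tur10, Theorem I.2.5], a graph in $Z$ with endpoints on the bottom and top diameters evaluates to a morphism in $\mathcal A$. Its source and target are the tensor products of the bottom and top labels, dualized for downward edges. The evaluation is isotopy invariant. It turns stacking into composition and juxtaposition into $\otimes$. It sends a vertex to its label, a positive crossing to $c$ and a positive twist to $\theta$.

**Definition 2.1** ([CGP23], in the form of [BH24, Definition 2.3]). Fix configurations $S_1,\dots,S_n$ on the marked disks. The *admissible skein module* $\mathsf{sk}(M;S_1,\dots,S_n)$ is the span of the isotopy classes of graphs with these configurations, modulo the following relations. Suppose that graphs $\Gamma_i$ agree outside a cube in the interior of $M$ and cross its boundary, in standard position, in a non-empty set of points. Then $\sum\lambda_i\Gamma_i=0$ whenever the same combination of their evaluations in the cube vanishes.

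The *non-empty* configurations form a linear category $\mathcal C$ with $\mathcal C(S,T)=\mathsf{sk}(Z;\bar S,T)$. Attaching cylinders to a marked disk makes $\mathsf{sk}(M;S)$ covariant and $\mathsf{sk}(M;\bar S)$ contravariant in $S\in\mathcal C$.

**Lemma 2.2.** *For configurations on the bottom and top diameters of $Z$, not both empty, evaluation is an isomorphism from the skein module to the corresponding morphism space of $\mathcal A$. The functor $\mathcal P\to\mathcal C$ is an equivalence.*

*Proof.* Any embedded cube can be isotoped to a small upright one, so evaluation respects the skein relations. It is surjective because a single vertex can carry any morphism. It is injective by the relations in a cube filling almost all of $Z$.

In particular, $\mathcal P\to\mathcal C$ is fully faithful. A framed braid moves any configuration to the diameter. There, a vertex labeled by an identity fuses it invertibly into one point with a projective label. ∎

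**Proposition 2.3 (Cutting).** *Let $M'$ be obtained by attaching the handle $Z$ to two marked disks of $M$. Joining endpoints by vertical edges in $Z$ gives an isomorphism*
$$\int^{S\in\mathcal C}\mathsf{sk}(M;S,\bar S)\xrightarrow{\ \cong\ }\mathsf{sk}(M')\ ,$$
*natural in the labels of the other marked disks. By Lemma 2.2, the coend may be taken over $\mathcal P$.*

*Proof.* The map is well defined because a morphism of $\mathcal C$ can slide through the handle. We construct its inverse. Components away from the handle contribute the same tensor factor to both sides, so we assume that $M'$ is connected.

Call $t\in(0,1)$ *regular* for a graph $\Gamma$ in $M'$ if the disk $\mathbb D_t=\mathbb D\times\{t\}$ meets $\Gamma$, is transversal to it, and contains no vertex. This is an open condition on $(t,\Gamma)$. Cutting along $\mathbb D_t$ and shrinking the two collars then gives an element $\operatorname{cut}_t\Gamma$ of the coend.

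Call $\Gamma$ *visible* if it has a regular level. By Sard's theorem, this happens exactly when some edge has a non-horizontal tangent in the interior of the handle. In particular, a visible graph remains visible when edges are added.

(i) *The level does not matter.* If $s<t$ are regular, the part of $\Gamma$ between $\mathbb D_s$ and $\mathbb D_t$ is a morphism in $\mathcal C$. The two cuts differ only in the disk to which this morphism is attached, so they agree in the coend. We write $\operatorname{cut}\Gamma$ for the common value.

(ii) *The cut is constant along an isotopy $\Gamma_u$ of visible graphs.* A level $t$ that is regular at time $u_0$ remains regular for $u$ near $u_0$. Between these times, the points $\Gamma_u\cap\mathbb D_t$ trace out a framed braid $b$. The cut graph at time $u$ is isotopic to the one at time $u_0$ with $b$ attached to one disk and $b^{-1}$ to the other. These cancel in the coend. Hence $\operatorname{cut}\Gamma_u$ is locally constant, and therefore constant.

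(iii) *The cut extends to an isotopy invariant of all graphs.* On an edge of $\Gamma$ with label $P$, insert a vertex labeled
$$\operatorname{coev}_P\otimes\operatorname{id}_P:P\longrightarrow P\otimes(P^\vee\otimes P)\ .$$
Let the new edge, with label $P^\vee\otimes P\in\mathcal P$, follow any arc $\tau$ in the complement of $\Gamma$ and end in a vertex labeled $\operatorname{ev}_P$. We call $\tau$ a *tether* and denote the resulting graph by $\Gamma^\tau$.

A tether can be retracted along itself into an arbitrarily small cube, where the zigzag identity removes it. Thus $\Gamma^\tau=\Gamma$ in $\mathsf{sk}(M')$. If $\Gamma$ is visible, then so is every graph during the retraction. The small cube can also be chosen to miss a regular level of $\Gamma$, so that the removal is a skein relation in $M$. By (ii),
$$\operatorname{cut}\Gamma^\tau=\operatorname{cut}\Gamma\qquad\text{for visible }\Gamma. \tag{2.1}$$

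Finitely many arcs do not disconnect $M'$. Every graph $\Gamma$ therefore has a visible tether $\tau$, meaning one with a non-horizontal tangent inside the handle. We define $\operatorname{cut}\Gamma:=\operatorname{cut}\Gamma^\tau$, which is consistent with (2.1). For disjoint visible tethers $\tau$ and $\sigma$, equation (2.1) gives
$$\operatorname{cut}\Gamma^{\tau}=\operatorname{cut}\Gamma^{\tau,\sigma}=\operatorname{cut}\Gamma^{\sigma}\ .$$
Any two visible tethers are disjoint from a third, so the definition does not depend on $\tau$.

Along any isotopy, a visible tether can be carried along for a short time and remains visible. By (ii), the cut is locally constant along every isotopy, and hence is an isotopy invariant.

(iv) *The cut respects skein relations.* By (iii), we may apply an ambient isotopy that moves the cube of a relation $\sum\lambda_i\Gamma_i=0$ out of the handle. The $\Gamma_i$ agree outside the cube and have an edge there. We can therefore give them all the same visible tether, avoiding the cube. The tethered graphs have a common regular level, and their cuts at that level satisfy the same relation in $M$.

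(v) *The two maps are inverse.* Gluing $\operatorname{cut}\Gamma$ gives $\Gamma^\tau=\Gamma$. Conversely, every level is regular for a graph obtained by gluing, and cutting there returns the original element. ∎

Every handlebody, including the unmarked ball, is glued from balls with at least one marked disk each. Its skein modules are therefore finite-dimensional by Lemma 2.2 and Proposition 2.3. Thus the right exact extension $\mathsf{Sk}(H;-):\mathcal A^{\boxtimes n}\to\mathsf{vect}$ is defined. For $n=0$, it is just $\mathsf{sk}(H)$.

## 3. The comparison result

We first recall how the ansular functor is defined. Gluing two marked disks is the same as joining them by a handle, up to a diffeomorphism that is canonical up to isotopy, and we use the latter description. A *cyclic framed $E_2$-algebra* $F$ on a finite category $\mathcal B$ consists of the following data [MW23, MW24a].

- **(C1)** A non-degenerate symmetric right exact pairing $\kappa:\mathcal B\boxtimes\mathcal B\to\mathsf{vect}$. Its copairing $\Delta\in\mathcal B\boxtimes\mathcal B$ inherits a symmetry.
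- **(C2)** For each ball $B$ with $n$ marked disks, a right exact functor $F(B):\mathcal B^{\boxtimes n}\to\mathsf{vect}$. These are functorial in isotopy classes of diffeomorphisms of marked balls.
- **(C3)** For two balls glued along a pair of disks, an isomorphism from the contraction of $F(B)\otimes F(B')$ with $\Delta$ to $F(B\cup B')$. These isomorphisms are compatible with diffeomorphisms, with exchanging the two balls, and with changing the order of gluings.
- **(C4)** An isomorphism $F(Z)\cong\kappa$ of symmetric pairings, under which gluing on $Z$ becomes the zigzag isomorphism.

Let $B_n$ be the cylinder $Z$ with $n$ small input disks along the top diameter and the bottom as output disk. Contracting the output slot of $F(B_n)$ with $\Delta$ gives a functor $\mu_n:\mathcal B^{\boxtimes n}\to\mathcal B$.

This makes $\mathcal B$ a balanced braided category with product $\mu_2$ and unit $I=\mu_0$. The constraints come from gluing, the braiding from the half twist of $B_2$, and the balancing from the Dehn twist of $B_1$. We match orientation conventions so that these two mapping classes create a positive crossing and a positive twist. The two results we need are the following.

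**(A)** ([MW23, Theorem 5.13]; see [BW22] for the right exact form.) *Define $K\in\mathcal B$ by $\kappa(I,-)\cong\mathcal B(-,K)^*$. Sending $F$ to the balanced braided category $\mathcal B$ together with $K$ is an equivalence from cyclic framed $E_2$-algebras to ribbon Grothendieck–Verdier categories.*

Such a category is a balanced braided category with an object $K$ for which $\mathcal B(X\otimes Y,K)\cong\mathcal B(X,DY)$ defines an anti-equivalence $D$ with $D\theta_X=\theta_{DX}$. In particular, $K$ determines $D$. The cyclic algebra $\mathcal A_{\alpha^{-1}}$ is by definition the one corresponding to $\mathcal A$ with $K=\alpha^{-1}$, that is, with $D=\alpha^{-1}\otimes-^\vee$.

A *decomposition* is a finite family of marked balls with a pairing of some of their disks, such that gluing the pairs gives a connected handlebody. The algebra $F$ assigns to it the tensor product of its values on the balls, contracted with one copy of $\Delta$ for each pair. Morphisms of decompositions are composites of two moves:

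- **(M1)** applying a diffeomorphism of families of balls that respects the pairings;
- **(M2)** merging two different balls along one pair of disks.

Each move induces a mapping class between the glued handlebodies. By (C2) and (C3), it also induces an isomorphism between the contractions.

**(B)** ([Gia11, MW24a].) *Gluing is an equivalence from the category of decompositions, with all morphisms inverted, to the groupoid of marked handlebodies and mapping classes. The contractions descend to a functor on this groupoid.*

This functor is by definition the ansular functor $\widehat F$. Its gluing isomorphisms come from pairing further disks of a decomposition.

We now turn to skeins. Put
$$\kappa:=\mathsf{Sk}(Z)\ ,\qquad \Delta:=\int^{P,Q\in\mathcal P}\mathsf{sk}(Z;\bar P,\bar Q)\otimes(P\boxtimes Q)\ .$$
Let $M$ be a disjoint union of handlebodies, and let $M'$ be obtained by joining two of its marked disks by a handle. Taking the union of a graph in $M$ and a graph in the handle defines a map
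$$j:\ \mathsf{Sk}(M;\Delta)=\int^{P,Q}\mathsf{sk}(M;P,Q)\otimes\mathsf{sk}(Z;\bar P,\bar Q)\longrightarrow\mathsf{Sk}(M')\ . \tag{3.1}$$
It is an isomorphism by Proposition 2.3, applied once at each end of $Z$.

**Proposition 3.1.** *With $\kappa$, $\Delta$ and $j$, the functors $\mathsf{Sk}(B)$ for marked balls $B$ form a cyclic framed $E_2$-algebra $F_{\mathsf{sk}}$ on $\mathcal A$.*

*Proof.* It suffices to work with projective labels, and to compare maps out of a coend on tuples of graphs.

(C1) The flip $(x,y,z)\mapsto(-x,y,1-z)$ is an involution of $Z$ exchanging its marked disks. It makes $\kappa$ and $\Delta$ symmetric. For $X\in\mathcal P$, stacking two cylinders gives a zigzag isomorphism
$$\int^{P,Q}\mathsf{sk}(Z;X,P)\otimes\mathsf{sk}(Z;\bar P,\bar Q)\otimes Q\ \cong\ \int^{Q}\mathcal A(Q,X)\otimes Q\ \cong\ X$$
by Proposition 2.3, Lemma 2.2 and the Yoneda lemma. Flipping the picture gives the other zigzag isomorphism. The two are compatible, since both contract $\kappa,\Delta,\kappa$ to $\kappa$ by stacking three cylinders. So $\Delta$ is the copairing of $\kappa$. As the flip exchanges the two zigzag isomorphisms, it is the symmetry that $\Delta$ inherits from $\kappa$.

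(C2) Diffeomorphisms act on graphs, and isotopic diffeomorphisms produce isotopic graphs.

(C3) The union of graphs commutes with diffeomorphisms and does not depend on the order of the gluings. Exchanging the two balls flips the handle between them, which is the symmetry of $\Delta$.

(C4) We take the identity of $\kappa$. Gluing on $Z$ attaches a stack of two cylinders to the ball. This is the zigzag isomorphism applied to the label, because morphisms act on labels by attaching cylinders. ∎

For the next statement, we represent $\alpha^{-1}$ by the coend formula of [FSS20, Lemmas 4.10 and 4.11]:
$$\alpha^{-1}=\int^{X\in\mathcal A}\mathcal A(I,X)^*\otimes X\ .$$

**Proposition 3.2.** *There is a canonical equivalence of cyclic algebras $F_{\mathsf{sk}}\simeq\mathcal A_{\alpha^{-1}}$ whose underlying functor is the identity of $\mathcal A$.*

*Proof.* By (A), we have to find the balanced braided category and the object $K$.

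For $n\ge0$ and projective $Q,P_1,\dots,P_n$, Proposition 2.3 and Lemma 2.2 give
$$\mathcal A\big(Q,\mu_n(P_1,\dots,P_n)\big)\cong\mathsf{sk}(B_n;\bar Q,P_1,\dots,P_n)\cong\mathcal A(Q,P_1\otimes\dots\otimes P_n)\ .$$
Hence $\mu_n$ is the $n$-fold tensor product of $\mathcal A$, and $\mu_0=I$. Gluing $B_m$ to an input of $B_n$ sends graphs evaluating to $f$ in $B_n$ and $g$ in $B_m$ to a graph evaluating to $(\operatorname{id}\otimes g\otimes\operatorname{id})\circ f$. The associativity and unit constraints are therefore those of $\mathcal A$. The half twist and the Dehn twist add a crossing and a twist at the top of a graph, so they act by $c$ and $\theta$.

Finally, $\kappa(I,Q)$ is the skein module of the ball with the single label $Q$, which is $\mathcal A(I,Q)$. Since $\mathcal A(Q,-)$ is exact, the Yoneda lemma gives
$$\mathcal A(Q,\alpha^{-1})\cong\int^{X\in\mathcal A}\mathcal A(I,X)^*\otimes\mathcal A(Q,X)\cong\mathcal A(I,Q)^*\ . \tag{3.2}$$
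The right exact functors $\kappa(I,-)$ and $\mathcal A(-,\alpha^{-1})^*$ thus agree on $\mathcal P$, and hence on $\mathcal A$. So $K=\alpha^{-1}$. ∎

**Theorem 3.3 (Comparison result).** *For every finite ribbon category $\mathcal A$ and every handlebody $H$ with $n\ge0$ marked disks, there is a canonical $\mathsf{Map}(H)$-equivariant natural isomorphism*
$$\widehat{\mathcal A}_{\alpha^{-1}}(H;-)\xrightarrow{\ \cong\ }\mathsf{Sk}(H;-)\ .$$
*For $n=0$, its target is the uncompleted module $\mathsf{sk}(H)$. These isomorphisms form an equivalence of ansular functors.*

*Proof.* By Proposition 3.2, we may replace $\mathcal A_{\alpha^{-1}}$ with $F_{\mathsf{sk}}$. Given a decomposition of $H$ into balls $B^1,\dots,B^r$, apply (3.1) to all its handles. This gives a natural isomorphism
$$\gamma:\ \big(\mathsf{Sk}(B^1)\otimes\dots\otimes\mathsf{Sk}(B^r)\big)(-,\Delta,\dots,\Delta)\xrightarrow{\ \cong\ }\mathsf{Sk}(H;-)$$
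that sends a tuple of graphs to their union.

The map $\gamma$ commutes with (M1), because a diffeomorphism can be applied before or after taking the union. It commutes with (M2), because that move acts by taking the union across one of the handles first. Thus $\gamma$ is natural on the category of decompositions, and hence on its localization.

By (B), $\gamma$ is an isomorphism $\widehat{F_{\mathsf{sk}}}\cong\mathsf{Sk}$ of functors on the groupoid of handlebodies. In particular, it is independent of the decomposition and $\mathsf{Map}(H)$-equivariant. For $n=0$, we have $\mathsf{Sk}(H)=\mathsf{sk}(H)$.

Pairing two further disks adds one more factor $j$ to $\gamma$. So $\gamma$ carries the gluing isomorphisms of $\widehat{F_{\mathsf{sk}}}$ to the maps (3.1), and it is the identity on $\kappa$. This shows both that $\mathsf{Sk}$ is an ansular functor and that $\gamma$ is an equivalence of ansular functors. ∎

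**Corollary 3.4.** *Let $\mathbb F=\int^{P\in\mathcal P}P^\vee\otimes P$. If $H$ has genus $g$, then*
$$\mathsf{Sk}(H;X_1,\dots,X_n)\cong\mathcal A\big(X_1\otimes\dots\otimes X_n\otimes\mathbb F^{\otimes g},\alpha^{-1}\big)^*\ .$$

*Proof.* For $g=0$ and $n\ge1$, this follows from Lemma 2.2 and (3.2). Capping a disk with $B_0$ inserts $I$, which covers $n=0$. Since $\mathsf{sk}(Z;\bar P,\bar Q)\cong\mathcal A(P,Q^\vee)$, we have $\Delta\cong\int^{Q}Q^\vee\boxtimes Q$. By (3.1), each handle attached to two adjacent disks therefore inserts one factor $\mathbb F$. ∎

**Remark 3.5.** For the unmarked ball, we obtain $\mathsf{sk}(B)\cong\mathcal A(I,\alpha^{-1})^*$. This space is one-dimensional if $\mathcal A$ is unimodular and zero otherwise. In [MW24c], this formula is imported from the theory of modified traces in order to prove excision. Here it is a consequence of the comparison.
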